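\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbf{k}}

\begin{document}

\title[Enveloping algebras of Poisson-Ore extensions]{Enveloping algebras of Poisson-Ore extensions\\ via free variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of L\"u, Wang and Zhuang that passing to universal enveloping algebras turns a Poisson-Ore extension into two successive Ore extensions. The required basis is obtained by letting the enveloping algebra act on one freely adjoined variable. The proof works for every Poisson algebra over every field, and it needs no filtration and no verification of Ore extension data.
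\end{abstract}
\maketitle

\section*{Introduction}
Oh \cite{Oh1} attached to each Poisson algebra $R$ an associative algebra $R^e$ whose modules are the Poisson $R$-modules. He later introduced Poisson-Ore extensions \cite{Oh2}, the Poisson counterpart of skew polynomial rings. The two constructions are related by the following theorem of L\"u, Wang and Zhuang \cite[Theorem 0.1]{LWZ}, which we reprove here.

\begin{theorem}\label{main}
Let $R$ be a Poisson algebra over a field.
\begin{enumerate}
\item If $A=R[x;\alpha,\delta]_P$, then $A^e$ is a right (and also a left) double Ore extension of $R^e$ in the generators $y_1=m_x$ and $y_2=h_x$. Furthermore,
\[
A^e=R^e[y_1;\sigma_1,\eta_1][y_2;\sigma_2,\eta_2],
\]
where $\sigma_1$ and $\sigma_2$ are automorphisms.
\item If $A$ is obtained from $R$ by $n$ Poisson-Ore extensions, then $A^e$ is obtained from $R^e$ by $2n$ Ore extensions.
\end{enumerate}
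\end{theorem}

Our strategy is to work inside $A^e$, where the commutation rules for $y_1,y_2$ are immediate and only linear independence is at issue. We enlarge $A$ to a Poisson-Ore extension $S[x;\alpha,\delta]_P$, where $S$ is freely generated over $R$ by $t_0,t_1,\dots$ and $\{x,t_j\}=t_{j+1}$. Then
\[
y_1^i\,u\,y_2^j\cdot t_0=x^i\,(u\cdot t_j)\qquad(u\in R^e),
\]
and independence can be read off from the right-hand side. Standard facts on Ore extensions \cite[1.2.9, 7.5.3]{MR} give the following consequence, which is part of \cite[Corollary 0.2]{LWZ}.

\begin{corollary}\label{cor}
Let $A$ be an iterated Poisson-Ore extension of $R$. If $R^e$ is a domain, is Noetherian, or has finite global dimension, then the same holds for $A^e$.
\end{corollary}

The proof in \cite{LWZ} builds a candidate for $A^e$ from explicit formulas. One must check that these formulas are well defined, invertible and subject to six compatibility identities, appeal to \cite[Theorem 2.4]{CLM}, and then verify the axioms and the universal property of an enveloping algebra. Lamkin's version for superalgebras \cite[\S 6]{La} also starts from explicit formulas whose consistency has to be checked. None of these steps occurs below. In characteristic zero, L\"u, Oh, Wang and Yu \cite[Remark 2.3(2)]{LOWY} work inside $A^e$, as we do, using a filtration indexed by an ordered semigroup. They infer from the commutation rules that the associated graded algebra is a polynomial ring. Those rules give spanning, but independence needs a further argument (see also Subsection \ref{cusp}), and Proposition \ref{indep} supplies one.

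Two ideas are borrowed. Umirbaev \cite[proof of Theorem 2]{U} detects independence in the enveloping algebra of a free Poisson algebra by acting on an extra free variable, and the elements $t_j=\mathrm{ad}(x)^jt_0$ are those of Lazard elimination for free Lie algebras \cite[Ch.~II, \S 2.9]{Bo}. What we add is the observation that $(\alpha,\delta)$ extends to such variables over an arbitrary $R$, and that this proves the theorem.

\section{Preliminaries}
The base field $\K$ is arbitrary, and algebras and their maps are unital. Everything in this section is known. We include the short verifications so that the proof of Theorem \ref{main} depends on no outside result.

\subsection{Poisson algebras}\label{free}
By a Poisson algebra we mean a commutative algebra with a Lie bracket $\{-,-\}$ that is a derivation in each argument. A Poisson map preserves both operations.

As in any variety of algebras, variables can be adjoined freely. Let $R\{t_0,t_1,\dots\}$ be the free Poisson algebra on the set $R\sqcup\{t_0,t_1,\dots\}$ modulo the relations that hold in $R$. Every Poisson map $R\to T$ extends uniquely to $R\{t_0,t_1,\dots\}$, with arbitrarily prescribed values at the $t_j$. Extending the identity of $R$ shows that $R$ embeds in this algebra.

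\subsection{Universal enveloping algebras}\label{env}
The algebra $R^e$ is generated by symbols $m_r,h_r$, linear in $r\in R$, with defining relations
\begin{enumerate}
\item[(P1)] $m_{rs}=m_rm_s$ and $m_1=1$;
\item[(P2)] $h_{\{r,s\}}=[h_r,h_s]$;
\item[(P3)] $m_{\{r,s\}}=[h_r,m_s]$;
\item[(P4)] $h_{rs}=m_rh_s+m_sh_r$.
\end{enumerate}
See \cite{Oh1} and \cite[\S 2]{U}. By (P1) and (P4), it is enough to take the $m_r,h_r$ with $r$ in a generating set of the commutative algebra $R$. We use three further facts.

(a) A Poisson algebra $T\supseteq R$ is a left $R^e$-module via $m_r\cdot f=rf$ and $h_r\cdot f=\{r,f\}$. Poisson maps that fix $R$ are $R^e$-linear.

(b) Every left $R^e$-module $M$ is a submodule of such an algebra, namely the trivial extension $R\ltimes M=R\oplus M$ with
\[
rv=m_r\cdot v,\qquad \{r,v\}=-\{v,r\}=h_r\cdot v,\qquad vw=\{v,w\}=0\qquad(v,w\in M).
\]
Indeed, associativity, the Jacobi identity and the Leibniz rule reduce to (P1)--(P4) when one argument lies in $M$, and all terms vanish when two or more do.

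(c) There is an anti-automorphism $*$ of $R^e$ with $m_r^*=m_r$ and $h_r^*=-h_r$ (cf.\ \cite[\S 3]{Ba}). Reversing products and negating $h$ visibly preserves (P1)--(P3). It preserves (P4) because $[h_r,m_s]+[h_s,m_r]=0$ by (P3).

\subsection{Poisson-Ore extensions}
Given a linear map $\beta\colon R\to R$, a derivation $d$ of the commutative algebra $R$ is a \emph{Poisson $\beta$-derivation} if
\begin{equation}\label{der}
d(\{r,s\})=\{d(r),s\}+\{r,d(s)\}+\beta(r)d(s)-d(r)\beta(s)\qquad(r,s\in R).
\end{equation}
A \emph{Poisson derivation} is a Poisson $0$-derivation.

Let $\alpha$ be a Poisson derivation and $\delta$ a Poisson $\alpha$-derivation of $R$. The \emph{Poisson-Ore extension} $R[x;\alpha,\delta]_P$ of \cite[Theorem 1.1]{Oh2} is the polynomial algebra $R[x]$ with the unique Poisson bracket that extends the bracket of $R$ and satisfies
\[
\{x,r\}=\alpha(r)x+\delta(r)\qquad(r\in R).
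\]
To see that it exists, extend $\alpha$, $\delta$ and the bracket of $R$ linearly over $\K[x]$, and add to the last the term $\partial_x(f)D(g)-D(f)\partial_x(g)$, where $D=x\alpha+\delta$. The result is an alternating biderivation. Its Jacobiator is alternating and a derivation in each argument, so only the triples $(x,r,s)$ with $r,s\in R$ need testing. For these, the coefficient of $x$ vanishes by \eqref{der} for $(d,\beta)=(\alpha,0)$, and the constant term vanishes by \eqref{der} for $(d,\beta)=(\delta,\alpha)$.

\subsection{Ore and double Ore extensions}
Let $C\subseteq D$ be algebras. We write $D=C[y;\sigma,\eta]$ if the powers of $y$ are a left $C$-basis of $D$ and $yc=\sigma(c)y+\eta(c)$ for $c\in C$, where $\sigma$ is an automorphism of $C$ and $\eta$ is a $\sigma$-derivation.

Following \cite[Definition 1.3]{ZZ}, $D$ is a \emph{right double Ore extension} of $C$ in $y_1,y_2$ if
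\begin{enumerate}
\item[(i)] the monomials $y_1^iy_2^j$ are a left $C$-basis of $D$;
\item[(ii)] $y_2y_1\in\K y_1y_2+\K y_1^2+Cy_1+Cy_2+C$;
\item[(iii)] $y_1C+y_2C\subseteq Cy_1+Cy_2+C$.
\end{enumerate}
Reversing all products gives the left-handed notion.

\section{The enveloping algebra of a Poisson-Ore extension}
Fix $A=R[x;\alpha,\delta]_P$ and $S=R\{t_0,t_1,\dots\}$. Put $y_1=m_x$ and $y_2=h_x$ in $A^e$, and let $\iota\colon R^e\to A^e$ be the algebra map induced by $R\subseteq A$.

We first extend $\alpha$ and $\delta$ to $S$, by the usual device of regarding a derivation as a map into dual numbers.

\begin{lemma}\label{extend}
The maps $\alpha$ and $\delta$ extend to a Poisson derivation $\alpha$ and a Poisson $\alpha$-derivation $\delta$ of $S$ with $\alpha(t_j)=0$ and $\delta(t_j)=t_{j+1}$ for all $j$.
\end{lemma}
\begin{proof}
Let $\beta$ be a Poisson derivation of $S$ with $\beta(R)\subseteq R$. In $S[z;-\beta,0]_P$ we have $\{s,z\}=\beta(s)z$, so $(z)$ and $(z^2)$ are Poisson ideals. The quotient $T=S\oplus Sz$ by $(z^2)$ has bracket
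\[
\{r+r'z,\,s+s'z\}=\{r,s\}+\bigl(\{r',s\}+\{r,s'\}+\beta(r)s'-r'\beta(s)\bigr)z .
\]
Comparing with \eqref{der}, a linear endomorphism $d$ of $R$, or of $S$, is a Poisson $\beta$-derivation exactly when $r\mapsto r+d(r)z$ is a Poisson map into $T$.

Now take a Poisson $\beta$-derivation $d$ of $R$ and any elements $s_j\in S$. By freeness, the corresponding Poisson map $R\to T$ extends to $S\to T$ with $t_j\mapsto t_j+s_jz$. Modulo $z$ this map fixes $R$ and the $t_j$, so it is the identity modulo $z$. Its coefficient of $z$ is therefore a Poisson $\beta$-derivation of $S$ that extends $d$ and sends $t_j$ to $s_j$.

Apply this with $(\beta,d,s_j)=(0,\alpha,0)$, and then with $(\beta,d,s_j)=(\alpha,\delta,t_{j+1})$.
\end{proof}

Next comes the main point.

\begin{proposition}\label{indep}
If a finite sum $\sum_{i,j}y_1^i\,\iota(u_{ij})\,y_2^j$ with $u_{ij}\in R^e$ is zero in $A^e$, then every $u_{ij}$ is zero. In particular, $\iota$ is injective.
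\end{proposition}
\begin{proof}
By Lemma \ref{extend} we may form $S[x;\alpha,\delta]_P$. It contains $A$ as a Poisson subalgebra, so it is an $A^e$-module by \ref{env}(a). Here $y_1$ acts as multiplication by $x$, the element $\iota(u)$ acts on $S$ as $u$ does, and $y_2\cdot t_j=\{x,t_j\}=t_{j+1}$. Applying the given sum to $t_0$ yields
\[
\sum_i x^i\sum_j u_{ij}\cdot t_j=0 .
\]
The inner sums lie in $S$, so each of them is zero. Let $M$ be the free left $R^e$-module with basis $e_0,e_1,\dots$. The Poisson map $S\to R\ltimes M$ that fixes $R$ and sends $t_j$ to $e_j$ is $R^e$-linear. Hence $\sum_j u_{ij}e_j=0$ for every $i$, and all $u_{ij}$ vanish.
\end{proof}

Finally, we record the standard way to recognize an Ore extension, in a form suited to the symmetry \ref{env}(c).

\begin{lemma}\label{ore}
Let $D$ be an algebra generated by a subalgebra $C$ and an element $y$, and let $*$ be an anti-automorphism of $D$ with $C^*=C$ and $y^*=\pm y$. Suppose that $yc\in Cy+C$ for all $c$ in a generating set of $C$, and that the powers of $y$ are independent over $C$ on one side. Then they are a $C$-basis of $D$ on both sides, and $D=C[y;\sigma,\eta]$ for some $\sigma,\eta$.
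\end{lemma}
\begin{proof}
Put $V=Cy+C$. The elements $c\in C$ with $Vc\subseteq V$ form a subalgebra containing the generators, so $yC\subseteq V$. Thus $\sum_iCy^i$ is a left ideal containing $1$, and it equals $D$. Since $*$ exchanges the two sides, the powers of $y$ are a basis on both sides, and $V=yC+C$. Consequently $c\mapsto yc$ and $c\mapsto cy$ both induce bijections $C\to V/C$. So $yc=\sigma(c)y+\eta(c)$ for unique linear maps $\sigma,\eta$, with $\sigma$ bijective. Comparing coefficients in $y(cc')=(yc)c'$ shows that $\sigma$ is an automorphism and $\eta$ is a $\sigma$-derivation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Use $\iota$ to regard $R^e$ as a subalgebra of $A^e$, and let $B$ be the subalgebra generated by $R^e$ and $y_1$. Then $B$ and $y_2$ generate $A^e$. The anti-automorphism $*$ of $A^e$ preserves $R^e$ and $B$, fixes $y_1$ and negates $y_2$. For $r\in R$, the relations (P1)--(P4) of $A^e$ give $[y_1,h_r]=[y_2,m_r]=m_{\{x,r\}}$ and $[y_2,h_r]=h_{\{x,r\}}$, as well as $[y_1,m_r]=[y_2,y_1]=0$. Written out, these are
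\begin{gather}
y_1m_r=m_ry_1,\qquad y_1h_r=(h_r+m_{\alpha(r)})y_1+m_{\delta(r)},\label{r1}\\
\begin{gathered}
y_2y_1=y_1y_2,\qquad y_2m_r=m_ry_2+m_{\alpha(r)}y_1+m_{\delta(r)},\\
y_2h_r=(h_r+m_{\alpha(r)})y_2+y_1h_{\alpha(r)}+h_{\delta(r)}.
\end{gathered}\label{r2}
\end{gather}

By Proposition \ref{indep}, the powers of $y_1$ are right independent over $R^e$. So \eqref{r1} and Lemma \ref{ore} give $B=R^e[y_1;\sigma_1,\eta_1]$ and $B=\bigoplus_i y_1^iR^e$. Proposition \ref{indep} now says that the powers of $y_2$ are left independent over $B$. So \eqref{r2} and Lemma \ref{ore} give $A^e=B[y_2;\sigma_2,\eta_2]$.

In particular, conditions (i) and (ii) for a right double Ore extension of $R^e$ hold. By \eqref{r1} and \eqref{r2}, the space $R^ey_1+R^ey_2+R^e$ is stable under right multiplication by every $m_r$ and $h_r$, which gives (iii). Applying $*$ gives the left-handed conditions. This proves (1), and (2) follows by induction on $n$.
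\end{proof}

\begin{remark}
Substituting \eqref{r1} for $y_1h_{\alpha(r)}$ in \eqref{r2}, we read off exactly the extension data of \cite[\S 2]{LWZ}. The six compatibility identities required there now hold automatically: they compare the coefficients of $y_1^2,y_1y_2,y_2^2,y_1,y_2,1$ in $y_2(y_1u)=y_1(y_2u)$ for $u\in R^e$.
\end{remark}

\section{Examples}
When the bracket of $R$ is zero, (P1)--(P4) present $R^e$ as the symmetric algebra $\mathrm{Sym}_R(\Omega_{R/\K})$ of the K\"ahler differentials, with $h_r=dr$; see \cite[Proposition 2.7]{LOV}. Both examples start from this case.

\subsection{Brackets on the plane}
Let $R=\K[w]$, $\alpha=\lambda w\partial_w$ and $\delta=\mu\partial_w$ with $\lambda,\mu\in\K$, so that $\{x,w\}=\lambda wx+\mu$. Then $A^e$ is a length two iterated Ore extension of $\K[m_w,h_w]$, in which $y_1$ commutes with $m_w$ and $y_2$, and
\[
[y_1,h_w]=[y_2,m_w]=\lambda m_wy_1+\mu,\qquad [y_2,h_w]=\lambda(m_wy_2+y_1h_w).
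\]
By Corollary \ref{cor}, it is a Noetherian domain of finite global dimension. For $\mu=0$, the algebra $A$ is the semiclassical limit of a quantum plane. For $(\lambda,\mu)=(0,1)$, the algebra $A^e$ is the second Weyl algebra.

\subsection{A Poisson subalgebra for which injectivity fails}\label{cusp}
Even the injectivity of $\iota$ depends on the form of the extension. Take $R=\K[p,q]\subseteq\K[w]$ with $p=w^2$, $q=w^3$ and zero bracket, graded by $\deg w=1$. The module $\Omega_{R/\K}$ has generators $dp,dq$ and the single relation $3p^2dp=2q\,dq$, of degree $6$. Hence the element $2p\,dq-3q\,dp$, of degree $5$, is nonzero in $R^e$. Its image in $\K[w]^e$ is $(6w^4-6w^4)\,dw=0$. So injectivity does not hold for arbitrary Poisson subalgebras, as is asserted in Proposition 1.4(4) of the arXiv version of \cite{LOWY}. For Poisson-Ore extensions it holds by Proposition \ref{indep}.

\begin{thebibliography}{LOWY}
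\bibitem[Ba]{Ba} V. V. Bavula, \emph{The PBW Theorem and simplicity criteria for the Poisson enveloping algebra and the algebra of Poisson differential operators}, arXiv:2107.00321.
\bibitem[Bo]{Bo} N. Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters 1--3}, Springer, 1989.
\bibitem[CLM]{CLM} P. A. A. B. Carvalho, S. A. Lopes and J. Matczuk, \emph{Double Ore extensions versus iterated Ore extensions}, Comm. Algebra \textbf{39} (2011); arXiv:0909.3238.
\bibitem[LOV]{LOV} T. Lambre, C. Ospel and P. Vanhaecke, \emph{Poisson enveloping algebras and the Poincar\'e-Birkhoff-Witt theorem}, arXiv:1601.01528.
\bibitem[La]{La} T. Lamkin, \emph{Universal enveloping algebras of Poisson superalgebras}, arXiv:2102.06895.
\bibitem[LOWY]{LOWY} J. L\"u, S.-Q. Oh, X. Wang and X. Yu, \emph{Enveloping algebras of double Poisson-Ore extensions}, arXiv:1702.00647.
\bibitem[LWZ]{LWZ} J. L\"u, X. Wang and G. Zhuang, \emph{Universal enveloping algebras of Poisson Ore extensions}, Proc. Amer. Math. Soc. \textbf{143} (2015); arXiv:1403.5852.
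\bibitem[MR]{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian Rings}, Wiley, 1987.
\bibitem[Oh1]{Oh1} S.-Q. Oh, \emph{Poisson enveloping algebras}, Comm. Algebra \textbf{27} (1999), 2181--2186.
\bibitem[Oh2]{Oh2} S.-Q. Oh, \emph{Poisson polynomial rings}, Comm. Algebra \textbf{34} (2006), 1265--1277.
\bibitem[U]{U} U. Umirbaev, \emph{Universal enveloping algebras and universal derivations of Poisson algebras}, J. Algebra \textbf{354} (2012); arXiv:1102.0366.
\bibitem[ZZ]{ZZ} J. J. Zhang and J. Zhang, \emph{Double Ore extensions}, J. Pure Appl. Algebra \textbf{212} (2008); arXiv:0712.2549.
\end{thebibliography}

\end{document}
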